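\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\bdy}{{\partial}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{define}{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Strongly irreducible monodromies]
{Strongly Irreducible Monodromies and the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Schleimer proved that, up to equivalence, only finitely many
fibrations of a closed orientable three-manifold have {\em strongly
irreducible} monodromy.  We give a short proof which replaces normal
surface theory by the pigeonhole principle and one count of Euler
characteristic.
\end{abstract}
\maketitle

\section{Introduction}

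Call an automorphism $h$ of a closed surface {\em strongly
irreducible} when no essential simple closed curve $\gamma$ can be
isotoped off $h(\gamma)$.  Schleimer~\cite[Theorem~4.3]{Schleimer}
proved that only finitely many of the ways in which a closed
orientable three-manifold $M$ fibres over the circle have such a
monodromy.  This paper gives a new proof of his theorem.

There are two steps.  If the cohomology class of a fibration has large
size $N$, then the pigeonhole principle supplies a much smaller class
whose restriction to the fibre $F$ is nonzero and divisible by $N$.  A
surface dual to the smaller class, cut along $F$, has at least $N$
pieces which run from one end of $F \times I$ to the other.  There is
too little Euler characteristic to go around, so one of these is an
annulus, and its boundary gives a curve disjoint from its image.

Two earlier proofs are known to us, and both put the fibre in normal
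form with respect to a triangulation.  Schleimer shows that the fibre
is isotopic to a fundamental surface, by a case analysis resting on a
lemma of Jaco and Oertel~\cite{JacoOertel}.  Ichihara, Kobayashi and
Rieck~\cite{IKR} found a simpler argument.  They colour the normal
disks and pass through a sequence of subsurfaces to bound the genus of
the fibre; for hyperbolic $M$ they then quote the finiteness of
essential surfaces of bounded genus.  The proof below needs no
triangulation, never moves the fibre, and has no cases.

Section~\ref{Definitions} fixes notation, states the theorem, and
recalls why a fibration is determined by its cohomology class.
Section~\ref{DualSurfaces} recalls the triangle inequality for the
Thurston norm.  The lemmas in these two sections are classical; their
short proofs are included.  The new argument is all in
Section~\ref{Annuli}, and Section~\ref{Questions} asks how far it can
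be pushed.

Several of the ingredients are borrowed.  Controlling the monodromy by
the Euler characteristic of a second surface is an idea
of~\cite[Remark~2.8]{Schleimer} and~\cite[Theorem~3.1]{BachmanSchleimer},
modelled on work of Hartshorn.  The labelling modulo $N$ in
Theorem~\ref{Divisible} is the device by which
Thurston~\cite{Thurston} proves his norm homogeneous, and the
pigeonhole argument is Dirichlet's proof of simultaneous
approximation.  Lattice geometry is applied to the monodromies of a
fixed manifold, in a different way, by Baik, Shin and Wu~\cite{BSW}.
Curves disjoint from their images are built along arithmetic
progressions of fibred classes in~\cite[Proposition~2.2]{BKSW}.

\section{Definitions and Statements}
\label{Definitions}

In this section we set up the terminology, following~\cite{Schleimer},
and translate the theorem into a statement about cohomology classes.

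Throughout, $M$ is a closed, connected, oriented three-manifold and
$F$ is a closed, connected, orientable surface of genus at least two.
As usual in these dimensions, maps and surfaces may be taken to be
smooth.  Write $i(\cdot, \cdot)$ for geometric intersection number
and $I$ for $[0,1]$.

\begin{define}
An automorphism $h$ of $F$ is {\em weakly reducible} if $i(\gamma,
h(\gamma)) = 0$ for some essential simple closed curve $\gamma$.
Otherwise it is {\em strongly irreducible}.
\end{define}

Let $M_h$ be the quotient of $F \times I$ by $(p,1) \sim (h(p),0)$ and
let $\pi_h : M_h \to S^1$ be the projection.

\begin{define}
A {\em surface bundle structure} $(h, \phi)$ on $M$ consists of an
automorphism $h$, the {\em monodromy}, and a homeomorphism $\phi : M_h
\to M$.  It is {\em equivalent} to $(h', \phi')$ if some homeomorphism
$\psi : M_h \to M_{h'}$ has $\pi_{h'} \circ \psi = \pi_h$ and has
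$\phi' \circ \psi$ isotopic to $\phi$.
\end{define}

Our goal is the following.

\vspace{2mm}
\noindent
{\bf Theorem~\ref{Main}} (Schleimer){\bf .}
{\em The surface bundle structures on a closed orientable
three-manifold whose monodromy is strongly irreducible fall into
finitely many equivalence classes.}
\vspace{2mm}

Given a structure, use $\phi$ to identify $M_h$ with $M$, and identify
$F$ with the fibre $F \times \{0\}$.  We regard $H^1(M) = H^1(M; \ZZ)$
as the group of homomorphisms $\pi_1(M) \to \ZZ$.  The {\em class} of
the structure is the element $\omega \in H^1(M)$ induced by $\pi_h$.
It fits into an exact sequence
$$1 \longrightarrow \pi_1(F) \longrightarrow \pi_1(M)
  \stackrel{\omega}{\longrightarrow} \ZZ \longrightarrow 0.$$
In particular, the elements of $H^1(M)$ which vanish on $F$ are
exactly the integer multiples of $\omega$.

We quote three standard facts.
\begin{enumerate}
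\item
Homotopic essential simple closed curves in $F$ are
isotopic~\cite[Proposition~1.10]{FarbMargalit}.

\item
Any isomorphism between the fundamental groups of two closed
orientable surfaces of genus at least two is induced by a
homeomorphism.  Homeomorphisms inducing the same isomorphism, up to
conjugation, are isotopic~\cite[Theorem~8.1]{FarbMargalit}.

\item
If a closed, orientable, irreducible three-manifold contains a
two-sided incompressible surface, then any self-homeomorphism
homotopic to the identity is isotopic to the
identity~\cite[Theorem~7.1]{Waldhausen}.
\end{enumerate}
The manifold $M_h$ is covered by $\RR^3$, so is aspherical and
irreducible, and its fibre is incompressible.  Thus (3) applies to it.
Facts (2) and (3) are used only for the next lemma, which is well
known and holds whatever the monodromy.

\begin{lemma}
\label{ClassDetermines}
Surface bundle structures on $M$ with the same class are equivalent.
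\end{lemma}

\begin{proof}
Let $(h, \phi)$ and $(h', \phi')$ have class $\omega$ and fibres $F$
and $F'$.  After an isotopy both fibres contain the base point.  Then
both have fundamental group $K = \ker \omega$, and $h$ and $h'$ induce
the same outer automorphism of $K$, as this is determined by the exact
sequence.  By (2) there is a homeomorphism $f : F \to F'$, fixing the
base point, which induces the identity on $K$, and $f \circ h$ is
isotopic to $h' \circ f$.  Using this isotopy, extend $f$ to a
homeomorphism $\psi : M_h \to M_{h'}$ with $\pi_{h'} \circ \psi =
\pi_h$.

The map $\phi' \circ \psi \circ \phi^{-1}$ induces an automorphism
$\theta$ of $\pi_1(M)$ which is the identity on $K$ and on
$\pi_1(M)/K$.  For every $a \in \pi_1(M)$, the element
$a^{-1}\theta(a)$ therefore lies in the centre of $K$, which is
trivial.  So $\theta$ is the identity.  By asphericity and (3), $\phi'
\circ \psi \circ \phi^{-1}$ is isotopic to the identity.
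\end{proof}

\section{Dual surfaces}
\label{DualSurfaces}

Here we recall from~\cite{Thurston} that a small cohomology class has
a small dual surface.  Nothing else about the Thurston norm is needed.

Surfaces in $M$ are closed, oriented and embedded, and may be
disconnected.  Every $\rho \in H^1(M)$ has a {\em dual} surface $R$:
one for which $\rho(\ell)$ is the algebraic intersection number $\ell
\cdot R$, for all loops $\ell$.  Let $\chi_-(R)$ be the sum of
$\max\{0, -\chi\}$ over the components of $R$.  The {\em Thurston
norm} $x(\rho)$ is the least value of $\chi_-$ on a surface dual to
$\rho$.  Clearly $x(-\rho) = x(\rho)$.

\begin{lemma}
\label{Surgery}
Let $R$ and $S$ be transverse surfaces, and suppose that a curve of $R
\cap S$ bounds a disk in $S$.  Then some surface $R'$, homologous to
$R$ and transverse to $S$, has $\chi_-(R') \leq \chi_-(R)$ and meets
$S$ in fewer curves.
\end{lemma}

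\begin{proof}
Let $D \subset S$ be an innermost such disk.  Replace an annular
neighbourhood of $\bdy D$ in $R$ by two copies of $D$, one pushed to
each side of $S$.  This either lowers the genus of a component, or
splits a component of genus $g_1 + g_2$ into components of genera
$g_1$ and $g_2$.  Neither change increases $\chi_-$.
\end{proof}

\begin{lemma}{\rm (Thurston~\cite{Thurston})}
\label{Triangle}
For all $\alpha, \beta \in H^1(M)$ we have $x(\alpha + \beta) \leq
x(\alpha) + x(\beta)$.
\end{lemma}

\begin{proof}
Choose transverse surfaces $A$ and $B$ realizing $x(\alpha)$ and
$x(\beta)$ and meeting in as few curves as possible.  By
Lemma~\ref{Surgery}, cutting $A$ and $B$ along these curves produces
no disks.  Reglue the pieces, respecting orientations, to get an
embedded surface dual to $\alpha + \beta$.  The total Euler
characteristic is unchanged and no sphere is created or destroyed.  So
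the new surface has $\chi_-$ equal to $\chi_-(A) + \chi_-(B)$.
\end{proof}

\section{Spanning annuli}
\label{Annuli}

We first give a criterion for weak reducibility.  The finiteness
theorem follows by checking that every large class satisfies it.

\begin{theorem}
\label{Divisible}
Let $M$ have a surface bundle structure with fibre $F$ and monodromy
$h$.  Suppose that the restriction of $\rho \in H^1(M)$ to $F$ is
nonzero and is divisible by an integer $N > x(\rho)$.  Then $h$ is
weakly reducible.
\end{theorem}

\begin{proof}
Choose a surface $R$ which realizes $x(\rho)$ and meets $F$
transversely in as few curves as possible.  By Lemma~\ref{Surgery}
these curves are essential in $F$.  Since $\pi_1(F)$ injects into
$\pi_1(M)$, none of them bounds a disk in $R$.  Cut $M$ along $F$ to
obtain $F \times I$.  This cuts $R$ into connected, properly embedded
surfaces, which we call {\em pieces}.  No piece is a disk.  So each
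piece $P$ with nonempty boundary has $-\chi(P) \geq 0$, and
\begin{equation}
\label{Count}
\sum_{\bdy P \neq \emptyset} -\chi(P) \;\leq\; \chi_-(R) \;<\; N.
\tag{$*$}
\end{equation}

Fix a point of $F \times I$ off the pieces.  Label every other such
point by the algebraic intersection number, modulo $N$, of $R$ with a
path to it from the fixed point.  The label does not depend on the
path in $F \times I$, because $\rho|_F$ is divisible by $N$.  For $j
\in \ZZ/N\ZZ$ let $R_j$ be the union of the pieces having label $j$ on
their negative side, and so $j + 1$ on their positive side.

Pick a loop $\ell$ in $F \times I$, transverse to the pieces, with
$\rho(\ell) \neq 0$.  It enters the region labelled $j$ as often as it
leaves, so $\ell \cdot R_{j-1} = \ell \cdot R_j$.  Hence $\ell \cdot
R_j = \rho(\ell)/N$ for all $j$, and each $R_j$ contains a piece $P_j$
with $\ell \cdot P_j \neq 0$.  As $\ell$ can be homotoped into either
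end of $F \times I$, the piece $P_j$ meets both ends.

The $N$ pieces $P_j$ are distinct, so by~\eqref{Count} one of them has
Euler characteristic zero.  It is an annulus, with boundary curves
$\gamma \times \{0\}$ and $\delta \times \{1\}$.  Projecting the
annulus to $F$ shows that $\gamma$ and $\delta$ are homotopic, hence
isotopic.  Back in $M$, the curves $\gamma$ and $h(\delta)$ are
components of $R \cap F$, so they are essential and are either
disjoint or equal.  Thus $i(\gamma, h(\gamma)) = i(\gamma, h(\delta))
= 0$.
\end{proof}

\begin{theorem}{\rm (Schleimer~\cite{Schleimer})}
\label{Main}
The surface bundle structures on a closed orientable three-manifold
whose monodromy is strongly irreducible fall into finitely many
equivalence classes.
\end{theorem}

\begin{proof}
Choose a basis $e_1, \ldots, e_b$ of $H^1(M) \cong \ZZ^b$ and write
$\|\rho\|$ for the largest absolute value of a coordinate of $\rho$.
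Set $Q = 1 + \sum_k x(e_k)$.  By Lemma~\ref{Triangle}, $x(\rho) \leq
Q\|\rho\|$ for all $\rho$.  By Lemma~\ref{ClassDetermines}, it is
enough to show that a structure whose class $\omega$ has $\|\omega\| >
Q^b$ has weakly reducible monodromy.

Put $N = \|\omega\|$ and reduce the coordinates of
$$0, \ \omega, \ 2\omega, \ \ldots, \ (N-1)\omega$$
modulo $N$, to obtain $N$ integer points of $[0, N)^b$.  These are
distinct because $\omega$ takes the value $1$ on some loop.  Divide
$[0, N)^b$ into $Q^b$ half-open cubes of side $N/Q$.  Since $N > Q^b$,
two of the points lie in the same cube.  Their difference $\rho$ is
congruent modulo $N$ to a multiple of $\omega$, and satisfies
$$0 < \|\rho\| < N/Q.$$

As $\omega$ vanishes on the fibre $F$, the restriction $\rho|_F$ is
divisible by $N$.  It is nonzero, since $0 < \|\rho\| < \|\omega\|$
prevents $\rho$ from being an integer multiple of $\omega$.  Lastly,
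$x(\rho) \leq Q\|\rho\| < N$.  So the monodromy is weakly reducible by
Theorem~\ref{Divisible}.
\end{proof}

\begin{remark}
The proof bounds the number of equivalence classes by $(2Q^b + 1)^b$.
This can be estimated from the genera of any surfaces representing a
basis of $H_2(M; \ZZ)$.
\end{remark}

\begin{remark}
The methods of~\cite{Schleimer} and~\cite{IKR} also treat
incompressible surfaces which are not fibres.  Ours uses the product
structure of the complement and says nothing about these.
\end{remark}

\section{Questions}
\label{Questions}

The argument leaves the following points unsettled.

\begin{itemize}
\item
Is the inequality in Theorem~\ref{Divisible} sharp?  That is, for
which $N$ does some bundle with strongly irreducible monodromy carry a
class of norm $N$ whose restriction to the fibre is nonzero and
divisible by $N$?

\item
Can the number of equivalence classes in Theorem~\ref{Main} be bounded
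in terms of $b$ alone?

\item
Schleimer also proves that $h^k$ is weakly reducible for all positive
$k$ up to a constant multiple of
$-\chi(F)$~\cite[Theorem~4.4]{Schleimer}.  Does this, too, follow from
a pigeonhole argument in $H^1(M)$?
\end{itemize}

\end{document}
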